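\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\kb}[2]{\ket{#1}\!\bra{#2}}
\newcommand{\result}[2]{\par\smallskip\noindent\textbf{Result #1.} \textit{#2}\par\smallskip}

\begin{document}

\title{Exact Simulation of Thermal-Relaxation Noise up to $T_2=2T_1$ for Quantum Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal relaxation can be sampled exactly by a stabilizer simulator when $T_2\leq T_1$, or more generally when $T_2\leq T_1/(1-p_1)$, where $p_1$ is the equilibrium excited population. For longer $T_2$, existing quasi-probability methods pay an overhead that grows exponentially with circuit size. We remove this overhead in two settings, over the whole physical range $T_2\leq 2T_1$ and at any temperature and noise strength. First, we decompose the noise of a qubit jointly over the time between two changes of its basis, across entangling gates. The decomposition is positive when $T_2/T_1\leq 2/[1+\beta(1-2p_1)]$, where $\beta\in[0,1]$ is the imbalance of the echo pulses. A balanced echo therefore makes every $T_2$ simulable. When the decomposition is not positive, we prove that its cost is optimal and exactly multiplicative over qubits. Second, in any CSS circuit, with or without echo, the $X$-type and $Z$-type measurement records are each generated by a classical process with one bit per qubit. Memory experiments on surface and bivariate bicycle codes whose decoder reads one record can thus be sampled exactly in linear time. We also show that these restrictions are needed: once the positivity condition fails, exact sampling of the two records jointly is impossible in general unless the polynomial hierarchy collapses.
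\end{abstract}

\maketitle

\section{Introduction}

The design of quantum error correction (QEC) experiments depends on logical error rates for circuits with hundreds or thousands of qubits. These rates come mostly from stabilizer simulation~\cite{AG,Stim}. Energy relaxation, a leading error in superconducting hardware, does not fit that method directly. It is usually replaced by its Pauli twirling approximation (PTA)~\cite{GZ}, which forgets the direction of the decay and biases the predicted error rates~\cite{TS,Garner}.

An unbiased alternative is the quasi-probability decomposition (QPD) of the noise into stabilizer operations~\cite{Bennink}. Its negative weights make the number of shots grow exponentially with the number of noise locations. Garner \textit{et al.}~\cite{Garner} showed that the negative weight disappears when damping and dephasing are decomposed together, provided $T_2\leq T_1$. For $T_1<T_2\leq 2T_1$ they offer a choice between exponential overhead and an approximate channel. This is the range of qubits with little pure dephasing, and it already includes two of the six processors that they list.

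Later work has widened the range only slightly. Cao and Zhao~\cite{CaoZhao} placed the finite-temperature boundary at $T_2=T_1/(1-p_1)$. They, and Cao~\cite{Cao}, also showed that relaxation beyond it can supply distillable magic to a stabilizer processor. QuasiStim~\cite{Quasi} lowers the overhead by merging equivalent noise sites and absorbing Pauli noise. That simulator and qliff~\cite{qliff} speed up individual shots, but both keep signed weights for channels with negativity. CSS-preserving operations can be simulated at constant cost per gate~\cite{Delfosse,Yashin,GJ}, also in the presence of qubit loss~\cite{GJ,Ellis}, but relaxation beyond the boundary is not such an operation. Other approaches rely on truncation, perturbation theory or exponential resources~\cite{DP,TA,Hines}.

In this paper we cross the boundary by using the circuit around the noise. Our first method decomposes a qubit's noise over a whole \emph{run}, the time during which the gates preserve its energy basis. With balanced echo pulses, of the kind applied to idling qubits in current experiments~\cite{Google}, the result is positive for every $T_2\leq 2T_1$. We also find the exact optimal overhead when it is not positive. Our second method needs no pulses. It samples either measurement record of a CSS circuit in linear time for all parameters, which is all that uncorrelated matching and the usual BP-OSD decoder require. We then prove that the remaining case is hard. All results are analytical.

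Section~\ref{sec:theory} reviews the noise model and the QPD, derives the decomposition over runs and proves its optimality. Section~\ref{sec:memory} treats CSS circuits and quantum memories. Sections~\ref{sec:disc} and~\ref{sec:concl} contain the discussion and conclusion. The hardness proofs are in the appendices.

\section{Modeling Thermal Relaxation over a Run}\label{sec:theory}

Sections~\ref{sec:channel} and~\ref{sec:qpd} fix notation and recall the known decomposition. Section~\ref{sec:run} extends it from one noise interval to a run, and Sec.~\ref{sec:opt} shows that the extension cannot be improved.

\subsection{The Relaxation Channel}\label{sec:channel}

Relaxation for a time $\tau$ acts on a qubit as
\begin{equation}
\begin{split}
\mathcal N(\kb aa)&=\textstyle\sum_b M(b|a)\kb bb,\\
\mathcal N(\kb a{\bar a})&=c\,\kb a{\bar a},
\end{split}\label{eq:N}
\end{equation}
where $\bar a=a\oplus1$. With $\eta=e^{-\tau/T_1}$ and equilibrium excited population $p_1\leq 1/2$,
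\begin{equation}
\begin{gathered}
M(0|1)=(1-p_1)(1-\eta),\quad M(1|0)=p_1(1-\eta),\\
c=e^{-\tau/T_2},\qquad T_2\leq 2T_1 .
\end{gathered}\label{eq:param}
\end{equation}
We call one application of $\mathcal N$ an \emph{interval}. Different intervals act independently and may have different parameters. An additional $Z$ error of probability $q\leq1/2$ multiplies $c$ by $1-2q$. The PTA keeps $c$ and replaces both flip probabilities by $(1-\eta)/2$.

\subsection{QPD of a Single Interval}\label{sec:qpd}

A \emph{stabilizer channel} is a trace-preserving, completely positive map whose Choi state is a mixture of pure stabilizer states~\cite{SC}. This includes every channel built from Clifford gates, stabilizer ancillas, Pauli measurements and feed-forward. A QPD writes a channel as $\sum_iq_i\mathcal E_i$ with stabilizer channels $\mathcal E_i$, and has cost $\Gamma=\sum_i|q_i|$. Drawing $i$ with probability $|q_i|/\Gamma$ and weighting the shot by $\Gamma\operatorname{sgn}q_i$ estimates a probability to accuracy $\epsilon$ in $O(\Gamma^2/\epsilon^2)$ shots~\cite{Bennink}. Costs of separately decomposed channels multiply. If $\Gamma=1$, each shot is an exact sample. The least possible $\Gamma$ is the channel robustness of magic~\cite{SC}.

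Garner \textit{et al.} give the identity the weight $(\eta+c)/2$, the $Z$ gate the weight $(\eta-c)/2$, and resets the weight $1-\eta$. Their cost is $1+[c-\eta]_+$ per interval at every temperature, where $[x]_+=\max(x,0)$.

\subsection{QPD of a Run}\label{sec:run}

A \emph{run} of a qubit $q$ is a sequence of intervals $\mathcal N_1,\dots,\mathcal N_m$ on $q$, separated only by $X$ pulses and by operations whose Kraus operators commute with $Z_q$. The latter include CZ and $S$ gates, CNOTs controlled by $q$, $Z$-type measurements, and anything done to other qubits. A Hadamard on $q$, for example, ends the run. The intervals and pulses must be known when the run starts, but the other operations may be adaptive. A single interval is a run, so the noise of every circuit can be partitioned into runs.

We remove the pulses from the notation by exchanging the labels $0$ and $1$ at each of them. Interval $k$ then still has the form of Eq.~\eqref{eq:N}, with some $M_k$ and $c_k$. For an initial label $a=y_0$ and a path $y=(y_1,\dots,y_m)$, define
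\begin{equation}
P(y|a)=\prod_{k}M_k(y_k|y_{k-1}),\qquad C=\prod_kc_k .
\end{equation}
Let $s_a=P(a^m|a)$ be the probability that label $a$ never flips, and let $s=\min(s_0,s_1)$.

The operation between intervals $k$ and $k+1$ maps $\kb a{a'}\otimes\rho$ to $\kb a{a'}\otimes G_k^{aa'}(\rho)$ for some linear maps $G_k^{aa'}$. Here $\rho$ describes all other qubits and all classical registers. By Eq.~\eqref{eq:N}, the whole run acts as
\begin{align}
\kb aa\otimes\rho\mapsto{}&\sum_yP(y|a)\,\kb{y_m}{y_m}\nonumber\\
&\otimes G_{m-1}^{y_{m-1}y_{m-1}}\cdots G_1^{y_1y_1}(\rho),\label{eq:diag}\\
\kb a{\bar a}\otimes\rho\mapsto{}&C\,\kb a{\bar a}\otimes G_{m-1}^{a\bar a}\cdots G_1^{a\bar a}(\rho).\label{eq:off}
\end{align}
The noise enters only through the pair $(P,C)$, and it enters linearly. We may therefore decompose this pair.

Let $\delta(y|a)$ equal $1$ if $y=a^m$ and $0$ otherwise. For $s<1$, the function $Q=(P-s\delta)/(1-s)$ is a conditional probability distribution, because $s\leq s_a$. Consider three ways to execute the run with ideal operations:
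\begin{itemize}
\item[$\mathcal I$:] Apply no noise. The pair is $(\delta,1)$.
\item[$\mathcal Z$:] Apply one $Z$ gate at the start. The pair is $(\delta,-1)$.
\item[$\mathcal R$:] Measure $Z_q$ at the start, hiding the outcome $a$ from the circuit. Draw $y$ from $Q(\cdot|a)$, and apply $X$ in each interval where $y_k\neq y_{k-1}$. The pair is $(Q,0)$.
\end{itemize}
Comparing pairs gives the exact identity
\begin{equation}
\text{run}=\frac{s+C}2\,\mathcal I+\frac{s-C}2\,\mathcal Z+(1-s)\,\mathcal R .\label{eq:main}
\end{equation}
For one interval at zero temperature, $\mathcal R$ is a reset and we recover Ref.~\cite{Garner}. In general $\mathcal R$ replays a classical history, so a decay between two CZ gates correctly affects the second gate and not the first. The path takes $O(m)$ time to draw: choose the first flip, if any, from a precomputed table, and continue with the matrices $M_k$.

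Equation~\eqref{eq:main} holds for arbitrary maps $G_k^{aa'}$. It can thus be applied to the runs of a circuit one after another, even when they overlap in time and interact.

\result{1}{A stabilizer circuit with thermal relaxation has a QPD of cost
\begin{equation}
\Gamma=\prod_{\mathrm{runs}\ j}\bigl(1+[C_j-s_j]_+\bigr).\label{eq:cost}
\end{equation}
If $C_j\leq s_j$ for all runs, its full measurement record can be sampled exactly in polynomial time.}

Some runs are free regardless of their parameters. If $q$ starts in a $Z$ eigenstate, or is measured in $Z$ or reset during or at the end of the run, then Eq.~\eqref{eq:off} does not contribute and $C$ may be replaced by $0$.

\subsubsection{Zero temperature}

Let the run last a time $t$, and let $t_a$ be the time that the unflipped label $a$ spends in the excited level. Then $t_0+t_1=t$, and we define the \emph{imbalance} $\beta=|t_0-t_1|/t$. A run without pulses has $\beta=1$. A Hahn echo or a symmetric decoupling sequence has $\beta=0$.

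For $p_1=0$ we have $s_a=e^{-t_a/T_1}$ and $C=e^{-t/T_2}$. The decomposition is positive exactly when
\begin{equation}
\frac{T_2}{T_1}\leq\frac{2}{1+\beta}.\label{eq:zero}
\end{equation}
At $\beta=1$ this is the condition of Garner \textit{et al.} At $\beta=0$ it holds for every physical qubit, including pure amplitude damping.

The reason is that the negativity comes from the evolution without a decay, which favors the ground state. An echo makes that evolution proportional to a unitary. Pulses were used for this purpose in error correction by Khodjasteh and Lidar~\cite{KL}. Cao~\cite{Cao} found the related fact that a damped stabilizer state stays free of magic when its basis strings decay at equal rates. Equation~\eqref{eq:main} turns this mechanism into a sampler that is valid inside a circuit.

\subsubsection{Finite temperature}

The weighted inequality of arithmetic and geometric means gives, for the physical levels,
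\begin{align*}
M(1|1)&=p_1+(1-p_1)\eta\geq\eta^{1-p_1},\\
M(0|0)&=1-p_1+p_1\eta\geq\eta^{p_1}.
\end{align*}
Hence $s_a\geq\exp\{-[p_1t+(1-2p_1)t_a]/T_1\}$. Since $t_a\leq t(1+\beta)/2$, we obtain the following sufficient condition for $C\leq s$.

\result{2}{A run costs no overhead if
\begin{equation}
\frac{T_2}{T_1}\leq\frac{2}{1+\beta(1-2p_1)}.\label{eq:finite}
\end{equation}
In particular, a circuit whose runs are balanced can be sampled exactly in polynomial time for all $T_2\leq2T_1$, all temperatures and all noise strengths.}

At $\beta=1$, Eq.~\eqref{eq:finite} reduces to the boundary of Ref.~\cite{CaoZhao}.

\subsubsection{Relaxation during a CZ gate}

So far the noise acts between ideal gates. At zero temperature the method also covers relaxation that acts continuously during a CZ gate. Let the gate be generated by the Hamiltonian $-(\pi/\tau)\kb{11}{11}$, and assume $u=\tau/T_1\leq1$ for each qubit.

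Expand the state in the operators $\kb a{a'}\otimes\kb b{b'}$. If both factors are diagonal, the Hamiltonian has no effect. If both are off-diagonal, or one is $\kb00$ and the other is off-diagonal, the operator is an eigenoperator of the master equation. In these cases the evolution equals an interval on each qubit followed by an ideal CZ. Up to adjoints and exchange of the qubits, the remaining case is
\[
\kb11\otimes\kb10\mapsto c'\bigl[-\eta\kb11+(1-\eta)\kappa\kb00\bigr]\otimes\kb10 ,
\]
where $c'$ is the coherence factor of the second qubit. A decay after a fraction $f$ of the gate leaves the phase $e^{i\pi f}$, so
\begin{equation}
\kappa=\frac{\int_0^1ue^{-uf}e^{i\pi f}df}{1-e^{-u}}=\frac{u\coth(u/2)\,(u+i\pi)}{u^2+\pi^2}.
\end{equation}
The exact gate therefore consists of two intervals, an ideal CZ, and one extra step: if a qubit has decayed, multiply the $\kb10$ component of its partner by $\kappa$. For $u\leq1$,
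\[
|\mathrm{Re}\,\kappa|+|\mathrm{Im}\,\kappa|\leq\coth(\tfrac12)\,\frac{1+\pi}{\pi^2}<0.91 .
\]
Thus $\kappa$ lies in the convex hull of $\{\pm1,\pm i\}$, and the extra step is a random power of $S$.

This step commutes with $Z$ on the partner, so it does not end the partner's run. For the decaying qubit, it makes $G_k$ in Eq.~\eqref{eq:diag} depend on $y_{k-1}$ as well as $y_k$, which preserves linearity in $(P,C)$. Decays occur only in branch $\mathcal R$, where the simulator knows them. Results~1 and~2 therefore hold at $p_1=0$ for these gates as well.

\subsection{Optimality of the Decomposition}\label{sec:opt}

Robustness of magic is in general only submultiplicative, so decomposing many qubits jointly might be expected to beat Eq.~\eqref{eq:cost}. We now show that it does not.

A decomposition that is valid for all operations between the intervals must cover the case in which each of them is a CNOT from $q$ onto a fresh qubit. The run is then a channel $\mathcal V$ from one qubit to $m$ qubits, with
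\begin{equation}
\begin{split}
\mathcal V(\kb aa)&=\textstyle\sum_yP(y|a)\kb yy,\\
\mathcal V(\kb01)&=C\kb{0^m}{1^m}.
\end{split}
\end{equation}
Consider a QPD of $\mathcal V_1\otimes\dots\otimes\mathcal V_r$. We can drop the runs with $C_j\leq s_j$ by feeding them $\ket0$ and discarding their outputs, since this maps stabilizer channels to stabilizer channels. By relabeling, we may assume that in each remaining run the minimum $s_j$ is attained by label $1$.

Write an output string as $y=(y^{(1)},\dots,y^{(r)})$, with one block per run. Associate with it an input string $x$ and an output string $y'$ as follows. If $y^{(j)}$ is all ones, let $x_j=0$ and let $y'^{(j)}$ be all zeros. Otherwise let $x_j=1$ and $y'^{(j)}=y^{(j)}$. Define the linear functional
\begin{equation}
W(\mathcal E)=\sum_y\bra{y'}\mathcal E\bigl(\kb{x}{1^r}\bigr)\ket y .
\end{equation}
It factorizes on product channels. In run $j$, the all-ones block contributes $C_j$ and the other blocks contribute $1-s_j$ in total. So
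\begin{equation}
W(\mathcal V_1\otimes\dots\otimes\mathcal V_r)=\prod_j(1+C_j-s_j).\label{eq:W}
\end{equation}

A stabilizer channel has Kraus operators $K_\mu$ that, read as vectors, are proportional to pure stabilizer states. All nonzero amplitudes of such a state have the same modulus, a fact also used in Ref.~\cite{Cao} to bound a single coherence. Hence
\[
|\bra{y'}K_\mu\ket x|\;|\bra yK_\mu\ket{1^r}|\leq|\bra yK_\mu\ket{1^r}|^2 .
\]
Summing over $y$ and $\mu$ and using trace preservation gives $|W(\mathcal E)|\leq1$. Every QPD thus costs at least the value in Eq.~\eqref{eq:W}, and Eq.~\eqref{eq:main} attains it.

\result{3}{The channel robustness of $\mathcal V_1\otimes\dots\otimes\mathcal V_r$ equals Eq.~\eqref{eq:cost}. In particular, the robustness of $\mathcal N^{\otimes n}$ is exactly $\bigl(1+[c-p_1-(1-p_1)\eta]_+\bigr)^n$.}

For single intervals with $T_2>T_1$, the cost of Ref.~\cite{Garner} is therefore optimal at zero temperature and strictly too large at positive temperature. Any saving beyond Eq.~\eqref{eq:cost} must use more information about the circuit or about the outputs that are wanted. The next section does so.

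\section{Analysis of Quantum Memories under Thermal Relaxation}\label{sec:memory}

We now turn to CSS circuits and make no assumption about pulses. Section~\ref{sec:bits} gives the simulator, Sec.~\ref{sec:codes} applies it to memories, and Sec.~\ref{sec:hard} establishes its limits.

\subsection{A One-Bit Simulator}\label{sec:bits}

A \emph{CSS circuit} consists of preparations of $\ket0$ and $\ket+$, CNOT and Pauli gates, and measurements of products of $Z$ operators or of $X$ operators. The outcomes form the \emph{$Z$ record} and the \emph{$X$ record}. We allow $X$ corrections that depend on the $Z$ record and $Z$ corrections that depend on the $X$ record.

Syndrome extraction circuits compiled into CZ and Hadamard gates take this form once the Hadamards are absorbed into a local frame~\cite{Ellis}. A qubit in the rotated frame relaxes \emph{along $X$}, through $\mathcal N$ conjugated by a Hadamard. We allow intervals along either axis at any location, together with arbitrary Pauli noise.

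\begin{table}[t]
\caption{\label{tab:bits}Rules that generate the $Z$ record from a bit string $a$. Each $r$ is a fresh uniform bit. Exchanging $X$ with $Z$ and reversing the CNOTs gives the rules for the $X$ record.}
\begin{ruledtabular}
\begin{tabular}{ll}
Operation & Update\\ \hline
Prepare $\ket0$ or $\ket+$ on $q$ & $a_q\leftarrow0$ or $a_q\leftarrow r$\\
CNOT from $q$ to $q'$ & $a_{q'}\leftarrow a_{q'}\oplus a_q$\\
Pauli gate or error $X^gZ^h$ & $a\leftarrow a\oplus g$\\
Measure $Z^g$ & output $g\cdot a \bmod 2$\\
Measure $X^g$ & $a\leftarrow a\oplus rg$\\
Interval along $Z$ & $a_q\leftarrow b$ with prob.\ $M(b|a_q)$\\
Interval along $X$ & flip $a_q$ with prob.\ $(1-c)/2$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:bits} defines a classical process. Its first five rules are the $Z$ half of the two-bit simulation of CSS circuits~\cite{Delfosse,Yashin,GJ}. For relaxation beyond the boundary, no positive rule on both bits reproduces the channel. The point is that a positive rule on either bit alone does.

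To prove this, let $\sigma_{z,x}$ be the unnormalized state after partial records $z$ and $x$, and put
\begin{equation}
\mu(z,a)=\sum_x\bra a\sigma_{z,x}\ket a .
\end{equation}
We show by induction that $\mu$ is the joint distribution of the output and the current string in Table~\ref{tab:bits}.
\begin{itemize}
\item Preparations, CNOTs, Pauli gates and $Z$ measurements act on the diagonal of each $\sigma_{z,x}$ as listed.
\item A $Z$ correction leaves every diagonal unchanged, so its dependence on $x$ is irrelevant. An $X$ correction depends only on $z$.
\item An $X^g$ measurement, summed over its outcome, maps $\sigma$ to $(\sigma+X^g\sigma X^g)/2$.
\item For an interval along $Z$, Eq.~\eqref{eq:N} gives the adjoint $\mathcal N^\dagger(\kb bb)=\sum_aM(b|a)\kb aa$.
\item Equation~\eqref{eq:N} also gives $\mathcal N^\dagger(I)=I$ and $\mathcal N^\dagger(X)=cX$. The adjoint of an interval along $X$ therefore maps $I\mapsto I$ and $Z\mapsto cZ$, as a symmetric bit flip does.
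\end{itemize}
In every case the new diagonal depends only on the old diagonal, by a rule that is the same for all $x$. (Channels with this property are called detection incoherent in coherence theory~\cite{Theurer}.) This completes the induction. The $X$ record follows by symmetry.

\result{4}{For any CSS circuit, any $T_2\leq2T_1$, any temperature and any noise strength, the $Z$ record can be sampled exactly in time linear in the circuit size, with one bit of state per qubit. The same holds for the $X$ record.}

No tableau, reference shot or signed weight is needed, and shots can be packed into machine words. When every run has $C\leq s$, the two records can also be sampled jointly in linear time. Indeed, the branches of Eq.~\eqref{eq:main} use only Pauli gates and a measurement along the axis of the run, so the two-bit simulation applies to them.

\subsection{Surface and Bivariate Bicycle Codes}\label{sec:codes}

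In a $Z$-basis memory experiment, the logical observable and the $Z$-type detectors are parities of the $Z$ record. Uncorrelated matching on the surface code predicts the observable from these detectors alone. So does the BP-OSD procedure of Ref.~\cite{BB} for bivariate bicycle codes. Result~4 samples the failure event of every such decoder exactly, with relaxation on all qubits after every gate. The same is true in the $X$ basis.

To see the saving, take the noise placement of Ref.~\cite{Garner}, with one interval per round during readout. Let $\tau/T_1=0.01$, $p_1=0$ and $T_2=2T_1$. A distance-$d$ surface code run for $d$ rounds has $d^3$ data-qubit intervals. Decomposing them separately gives
\begin{equation}
\Gamma^2=\bigl(1+e^{-0.005}-e^{-0.01}\bigr)^{2d^3},
\end{equation}
which is about $5\times10^5$ at $d=11$ and $10^{67}$ at $d=25$. Result~4 has no such factor.

If the data qubits are echoed during readout, Result~2 removes the factor for correlated decoders too. The ancilla runs are free because they adjoin a physical $Z$ measurement or reset. The echo need not be well centered. For the device in Ref.~\cite{Garner} with the largest ratio, $T_2/T_1=1.23$, Eq.~\eqref{eq:zero} is met by one pulse anywhere between $19\%$ and $81\%$ of the idle time.

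Table~\ref{tab:bits} also shows where the PTA errs. The $Z$ record depends on $T_2$ only through intervals along $X$, and it differs from the PTA only through intervals along $Z$. Suppose that all intervals are along $Z$, as in a circuit with native CNOT gates and native $X$ preparation and readout. Then, for decoders that read one record:
\begin{enumerate}
\item the $X$-basis logical error rate equals its PTA value exactly;
\item the $Z$-basis logical error rate does not depend on $T_2$.
\end{enumerate}
An interval along $X$ just before an $X$ readout acts as an asymmetric readout error. Adding such intervals leaves the second statement intact, and they are then the only source of disagreement with the PTA in the first.

\subsection{Hardness of the Joint Record}\label{sec:hard}

Results~1 and~4 leave one case open: both records are wanted and some run has $C>s$. That relaxation can give universality to ideal Clifford circuits is known~\cite{CaoZhao,Cao}. To delimit Result~4 we need this for CSS operations alone, which lack the Hadamard gate, and for every run that violates the condition. Appendix~\ref{app:css} proves the following.

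\result{5}{Fix any run with $C>s$. Consider CSS circuits whose only noise consists of copies of this run along $Z$ or $X$. (a) If operations may be chosen adaptively from both records, these circuits simulate any quantum circuit of size $L$ to total variation distance $2^{-k}$ with size $\mathrm{poly}(L,k)$. (b) If the joint record of the nonadaptive circuits can be sampled classically in polynomial time, with all probabilities correct within a factor $1.1$, then the polynomial hierarchy collapses to its third level.}

Each record of the circuits in (b) is nevertheless a linear-time classical process. All the difficulty lies in the correlation between the two.

The boundary for general Clifford circuits is also not an artifact of ideal gates. Appendix~\ref{app:noisy} proves the following.

\result{6}{Let every qubit relax for a time $\tau$ in every layer of an adaptive Clifford circuit. For fixed $T_2>T_1/(1-p_1)$, these circuits are universal for quantum computation once $\tau/T_1$ is below a positive constant.}

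For $T_2\leq T_1/(1-p_1)$ the same circuits are simulable at every $\tau$, by Eq.~\eqref{eq:finite}.

\section{Discussion}\label{sec:disc}

The two methods serve different purposes. Result~4 applies to an unmodified CSS circuit, but it cannot supply training data for a decoder that uses correlations between the records. Result~1 supplies the full record, but only runs with $C\leq s$ are free. An echo is a physical operation, so adding one changes the experiment being simulated.

Short runs between neighboring Hadamards often have no room for a pulse. At zero temperature, such a run of length $t$ is free if it contains an independent $Z$ error with $1-2q\leq e^{-t(1/T_1-1/T_2)}$. A probability $q\geq t/4T_1$ is always enough. Otherwise the run contributes its factor to Eq.~\eqref{eq:cost}.

We have assumed independent Markovian noise on two-level systems. Leakage and relaxation during single-qubit pulses are not covered. The treatment of relaxation during a CZ gate belongs to the first method only, because $S$ is not a CSS operation.

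Result~5 concerns worst-case circuits and does not rule out joint sampling for particular code families. The constant in Result~6 depends on $T_2/T_1$ and $p_1$. We do not know whether hardness persists all the way down to the boundary at a fixed gate time.

\section{Conclusion}\label{sec:concl}

The condition $T_2\leq T_1$ limits the exact simulation of an isolated relaxation channel, but it need not limit the simulation of a QEC experiment. Decomposing the noise over runs extends exact sampling to $T_2=2T_1$ under balanced echo, and gives the optimal overhead otherwise. For CSS circuits, each measurement record is a classical process for all parameters, so memories decoded from one record can be sampled exactly in linear time. When a run violates the positivity condition and both records are required, exact sampling is hard in general.

\appendix

\section{Universality from CSS operations}\label{app:css}

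The \emph{dual} of a CSS circuit exchanges $X$ with $Z$ and reverses every CNOT. It is again a CSS circuit, and it prepares the Hadamard conjugate of the original output. Steps 1--3 use circuits of constant size that succeed with nonzero probability. A constant number of attempts makes the failure probability as small as we like.

\emph{Step 1: a nonstabilizer qubit.} Prepare $\ket+$ on $q$ and copy it to a noiseless qubit $q'$ with a CNOT. Let $q$ undergo the run, and measure $Z_qZ_{q'}$ after each interval. Accept if no flip is seen, then undo the pulses and the copy. By Eqs.~\eqref{eq:diag} and~\eqref{eq:off}, the output is proportional to
\begin{equation}
\begin{pmatrix}s_0&C\\C&s_1\end{pmatrix}.\label{eq:out}
\end{equation}
After an $X$ gate if necessary, its Bloch vector is $(2C,0,|s_0-s_1|)/(s_0+s_1)$. The components sum to more than $1$ exactly when $C>s$. Choosing at random between this circuit and its dual gives
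\[
\rho_x=\tfrac12[I+x(X+Z)],\qquad x>\tfrac12 .
\]

\emph{Step 2: distillation.} We use Reichardt's protocol~\cite{Reichardt}, which needs only CSS operations. Project $\rho_x^{\otimes7}$ onto the Steane code and decode. Pauli strings containing $Y$ have zero expectation. The contributing stabilizers are the identity and fourteen strings of weight $4$. The contributing representatives of logical $X$ are seven of weight $3$ and eight of weight $7$, and likewise for logical $Z$. The output is $\rho_{x'}$ with
\begin{gather*}
x'=\frac{7x^3+8x^7}{1+14x^4},\\
x'-x=\frac{x(1-x^2)(1-2x^2)(4x^2-1)}{1+14x^4}.
\end{gather*}
For $1/2<x<1/\sqrt2$ we have $x'>x$, and $x'\leq1/\sqrt2$ because the output is a state. The iteration therefore converges to $x=1/\sqrt2$. This is the Hadamard eigenstate $\ket H\propto\ket0+(\sqrt2-1)\ket1$.

\emph{Step 3: a two-qubit graph state.} Call a real $w\neq0$ \emph{available} if a postselected CSS circuit prepares $\ket0+w\ket1$ exactly from copies of $\ket H$. The available numbers are closed under $w\mapsto1/w$ and $w\mapsto-w$, by the gates $X$ and $Z$. They are closed under products, by postselecting $ZZ=+1$ and applying a CNOT. For $w\neq\pm1$ they are closed under $w\mapsto(1-w)/(1+w)$, by passing to the dual circuit, since $\ket H$ is Hadamard invariant. The last map sends $(\sqrt2-1)^2$ to $1/\sqrt2$, and $1/2$ to $1/3$. Hence $\pm\sqrt2$, $1/2$ and $-2/3$ are available.

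For available $w$ and any parity $\ell$ of the qubits, we can multiply all amplitudes by $w^\ell$. To do so, add $\ell$ into an ancilla $\ket0+w\ket1$ with CNOTs and postselect the ancilla on $0$.

Start from $\sum_{a,b,h}\ket{a,b,h}$. Apply the factor
\[
(-2/3)^h\,(\sqrt2)^{h\oplus a}\,(\sqrt2)^{h\oplus b},
\]
and postselect $X=+1$ on the third qubit. The amplitudes for $ab=00,01,10,11$ are $(-1,\sqrt2,\sqrt2,4)/3$. Now apply $(1/2)^a(1/2)^b(-\sqrt2)^{a\oplus b}$. The amplitudes become proportional to $(1,1,1,-1)$, which is the state $\ket B=\mathrm{CZ}\ket{++}$. The output depends continuously on the inputs, so Step~2 gives $\ket B$ to any constant accuracy.

\emph{Step 4: an accurate Hadamard gate.} The state $\ket B$ is a Bell pair with a Hadamard on one half. Teleporting through it applies a Hadamard using only CSS operations~\cite{Delfosse}. We thus obtain a channel $\mathcal H+\Delta$, where $\mathcal H$ is the ideal gate and $\|\Delta\|_\diamond\leq\epsilon\leq1/240$.

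Encode a qubit in the Steane code, apply this channel to all seven qubits, correct and decode. The encoding and decoding are ideal CSS operations, and transversal Hadamard is the logical Hadamard. Terms with exactly one $\Delta$ vanish, because any channel on one qubit is corrected. The new error is at most $\sum_{j\geq2}\binom7j\epsilon^j\leq120\epsilon^2$. After $l$ levels the error is below $2^{-2^l}$ and the size is $O(7^l)$. Accuracy $2^{-k}$ therefore costs $\mathrm{poly}(k)$ operations.

\emph{Step 5: universality.} We now have CZ as well. To replace $S$, we use the standard catalysis by a $Y$ eigenstate~\cite{Aliferis}. Keep one reference qubit, and replace every $S$ gate by a controlled $ZX=iY$ onto it. This is a CNOT followed by a CZ. All these gates commute with $Y$ on the reference, so the circuit acts as a mixture of one with $S$ everywhere and one with $S^\dagger$ everywhere. All other states and operations are real. The two circuits are thus complex conjugates and have the same outcome distribution.

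Bravyi and Kitaev~\cite{BK} showed that stabilizer operations, with copies of a state within a fixed constant distance of $\ket H$, simulate any circuit of size $L$ to error $2^{-k}$ at cost $\mathrm{poly}(L,k)$. Step~2 provides such states. Step~4 makes the total error of all Hadamards exponentially small. This proves (a).

For (b), take a postselected Hadamard--Toffoli circuit. Its postselection probability is at least $2^{-\mathrm{poly}(L)}$, so a polynomially large $k$ in (a) preserves its conditional output probabilities to within $0.01$. Pad the resulting adaptive CSS circuit to a fixed number of outcomes, treating its random choices as outcomes too. Guess the outcome string $y$ uniformly. Use the assumed sampler on the nonadaptive circuit that would be executed given $y$, and postselect on obtaining $y$. Also impose the postselection of the original circuit. This reproduces the conditional probabilities of the adaptive circuit within a factor $1.1^2$, so $\mathsf{PostBQP}\subseteq\mathsf{PostBPP}$. Since $\mathsf{PostBQP}=\mathsf{PP}$~\cite{Aaronson}, this inclusion collapses the polynomial hierarchy to its third level~\cite{BJS}.

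\section{Universality with noise in every layer}\label{app:noisy}

No noiseless partner qubit is available now, so we let both qubits of a Bell pair relax, as in Ref.~\cite{Cao}. Let them idle for a time $t$, accept on $ZZ=+1$, and apply a CNOT. If these few gates were ideal, the output would have the form of Eq.~\eqref{eq:out}, with coherence $c^2$ and with one population equal to $M(1|1)^2+M(1|0)^2$. Their difference is
\[
2t\left(\frac{1-p_1}{T_1}-\frac1{T_2}\right)+O(t^2).
\]
It is positive at some fixed time $t_*$, independent of $\tau$. As $\tau\to0$, a whole number of idle layers approximates $t_*$ arbitrarily well.

Apply a Hadamard with probability $1/2$, and distill as in Step~2 of Appendix~\ref{app:css}. For any $\epsilon>0$ this yields $\ket H$ to accuracy $\epsilon$, counting failure as error, and injecting that state gives a $T$ gate~\cite{BK}. Let all attempts idle in parallel. The number of qubits in this gadget, and the number of its layers outside the idle period, then do not depend on $\tau$. Relaxation in those layers adds an error $O(\tau/T_1)$.

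Give every $T$ gate its own gadget on fresh qubits, timed to finish when the gate is needed. Each Clifford$+T$ gate, preparation, measurement and wait is then performed with an independent error of diamond norm $O(\epsilon)+O(\tau/T_1)$. The threshold theorem~\cite{AB,AGP} states that, with parallel gates and fresh qubits, independent errors below a fixed constant allow any quantum computation with polynomial overhead. Choosing first $\epsilon$ and then $\tau$ small enough proves Result~6.

\end{document}
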